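# Solitary Waves in Discrete Media with Four Wave Mixing: The Principal Branches at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the vector lattice model of a birefringent Kerr waveguide array. Its transverse electric (TE), transverse magnetic (TM), linearly polarized (LP) and elliptically polarized (EP) branches were obtained by Horne, Kevrekidis and Whitaker, analytically at zero coupling and numerically beyond it. Here their two-parameter existence diagram is proved for all couplings. Each mixed mode exists exactly above a single threshold, is unique among bell-shaped solutions, and continues without folds. The whole LP branch is shown to be nonlinearly stable for couplings up to $2/\sqrt3$, which includes the experimental value. However, the earlier conclusion that this branch is stable wherever it exists does not hold in general. At intermediate coupling it is born unstable, and stable TE and LP waves coexist at equal power.

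## I. Introduction

Lattices of discrete nonlinear Schrödinger (DNLS) type are standard models for waveguide arrays and for condensates in periodic potentials [1]. In arrays that carry two polarizations, the components interact through both cross-phase modulation and four wave mixing. Vector discrete solitons of this kind were observed by Meier *et al.* [2], and their switching properties were examined in [3].

Horne, Kevrekidis and Whitaker [4] organized these waves into four branches. They solved the anti-continuum limit, where the LP and EP modes bifurcate from the TE and TM modes. They then continued the branches numerically over a finite range of the propagation constant $q$ and the coupling $\epsilon$. They reported that the LP mode is stable throughout its existence region, and they regarded the TM mode as unstable for $\epsilon>(q-1)/2$.

The analytical results known to us do not cover this diagram. For coupled lattices there are expansions at small coupling [5], in the spirit of [6]. For the scalar lattice there are variational constructions [7] and an analysis near the continuum limit [8]. For continuous cubic systems there is a local theory of the pitchfork [9], and there are recent global results for equal frequencies and for the Manakov nonlinearity [10].

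Our aim is to treat the vector lattice with no small parameter. We prove that the waves are nondegenerate and then count them by continuation. This is a classical scheme, recently used for a continuous quadratic system in [11]. Nondegeneracy rests on two steps. The first is a positivity argument in Fourier space, an idea used for continuous waves by Albert [12], combined here with an exact formula for the lattice aliasing terms. The second is an invariant cone for a matrix Riccati recursion.

Section II presents the model and the results. Section III analyzes the linearization, and section IV continues the branches from the anti-continuum limit. Section V deals with stability, and section VI gives our conclusions.

## II. Model and Setup

With $(Ta)_n=a_{n+1}+a_{n-1}$, $n\in\mathbb Z$, and the experimental coefficients used in [2,4], the model is
$$
\begin{aligned}
i\,\partial_z a&=-a-\epsilon Ta-(|a|^2+|b|^2)a-\tfrac12b^2a^\star,\\
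i\,\partial_z b&=b-\epsilon Tb-(|a|^2+|b|^2)b-\tfrac12a^2b^\star .
\end{aligned}\tag{1}
$$
It conserves the power $P=\sum(|a_n|^2+|b_n|^2)$. For $\epsilon>0$ we put $(a,b)=\sqrt\epsilon\,e^{iqz}(u,v)$ or $\sqrt\epsilon\,e^{iqz}(iu,v)$, with $u,v$ real. Writing $x=u^2$ and $y=v^2$, we obtain
$$
(c_1-T-U)u=0,\qquad (c_2-T-V)v=0,\qquad U=x+\kappa y,\quad V=y+\kappa x. \tag{2}
$$
Here $c_1=(q-1)/\epsilon$ and $c_2=(q+1)/\epsilon$. The first ansatz gives $\kappa=3/2$ (LP) and the second gives $\kappa=1/2$ (EP). The TE mode has $v=0$ and the TM mode has $u=0$. Both reduce to the scalar equation $(c-T)\phi=\phi^3$.

We call $u\in\ell^1$ *bell-shaped* if it is even, positive and nonincreasing in $|n|$, and if $\hat u(k)=\sum u_ne^{-ink}$ is nonnegative and nonincreasing on $[0,\pi]$. A nonzero solution is *principal* if its nonzero components are bell-shaped. Section IV shows that the principal solutions are exactly the continuations of the single-site states of [4].

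**Theorem 1 (existence).** For every $\epsilon>0$ there are thresholds, analytic in $\epsilon$ and defined by Eq. (13), with
$$
1+2\sqrt{4+\epsilon^2}<q_{TE}(\epsilon)\le5+2\epsilon,\qquad
-1+2\sqrt{4+\epsilon^2}<q_{TM}(\epsilon)\le3+2\epsilon, \tag{3}
$$
such that the principal solutions are as follows.

| Mode | Exists if and only if |
|---|---|
| TE | $q>1+2\epsilon$ |
| TM | $q>-1+2\epsilon$ |
| LP | $q>q_{TE}(\epsilon)$ |
| EP | $q>q_{TM}(\epsilon)$ |

Each is unique and analytic in $(q,\epsilon)$. At their thresholds, the LP and EP modes tend to the TE and TM modes respectively. Neither mixed branch has a fold or a secondary bifurcation among real $\ell^2$ solutions of (2).

Orbital stability is meant in $\ell^2\times\ell^2$, modulo the common phase.

**Theorem 2 (stability).**

(a) The TE mode for $q>q_{TE}$, and the TM mode for $q>q_{TM}$, have a real unstable eigenvalue.

(b) The TM mode is spectrally stable for $4\epsilon-1\le q<1-2\epsilon$.

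(c) The LP mode, and the TE mode with $q<q_{TE}$, are orbitally stable where $\partial_qP>0$ and orbitally unstable where $\partial_qP<0$.

(d) On the TE and LP branches, $\partial_qP>0$ if $q\ge1+4\epsilon$. In particular, the entire LP branch is orbitally stable if $\epsilon\le2/\sqrt3$.

**Theorem 3 (instability and bistability).** There is $\epsilon_*\in(3.6,3.9)$ such that all LP modes with $(q,\epsilon)$ near $(q_{TE}(\epsilon_*),\epsilon_*)$ are orbitally unstable. For each $\epsilon$ near $\epsilon_*$ there is an interval of powers in which, with at most countably many exceptions, each power is carried by both a stable TE mode and a stable LP mode.

The linearization of (2) is
$$
L=\begin{pmatrix}c_1-T-3x-\kappa y&-2\kappa uv\\-2\kappa uv&c_2-T-3y-\kappa x\end{pmatrix},
$$
and its scalar counterpart is $L_s=c-T-3\phi^2$. For a mixed mode, write $f=(u\chi,v\eta)$, $p=x\chi$ and $r=y\eta$. Summation by parts gives
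$$
\langle Lf,f\rangle=D-2\sum(p^2+2\kappa pr+r^2), \tag{4}
$$
$$
D=\sum_n\left[u_nu_{n+1}(\chi_{n+1}-\chi_n)^2+v_nv_{n+1}(\eta_{n+1}-\eta_n)^2\right].
$$
For $L_s$ the second component is omitted. Sums without a range run over $\mathbb Z$.

## III. The Linearization at Finite Coupling

All solutions in this section are principal.

### A. Profiles

If $u\ne0$, summing (2) gives $c_1>2$. Likewise $c_2>2$ if $v\neq0$. Put $\alpha_n=u_{n+1}/u_n$ and $\beta_n=v_{n+1}/v_n$. Then
$$
\alpha_{n-1}^{-1}+\alpha_n=c_1-U_n,\qquad\text{in particular}\qquad 2\alpha_0=c_1-U_0. \tag{5}
$$
Hence $\alpha_{n-1}^{-1}\ge c_1-1-U_n$ for $n\geq1$, so $u$ decays exponentially.

Set $e_n=\alpha_n^{-1}-\alpha_{n-1}^{-1}$. Subtracting consecutive equations gives $e_n=U_n-U_{n+1}+\alpha_n\alpha_{n+1}e_{n+1}$. Therefore, for $n\ge0$,
$$
e_n=\sum_{j\ge n}(U_j-U_{j+1})\frac{u_ju_{j+1}}{u_nu_{n+1}}>0,\qquad U_n-U_{n+1}\le e_n\le U_n. \tag{6}
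$$
Since $e_0=\alpha_0^{-1}-\alpha_0$, we have $1>\alpha_0>\alpha_1>\cdots$. The limit $\alpha_\infty$ solves $\alpha_\infty+\alpha_\infty^{-1}=c_1$. The same statements hold for $v$.

**Lemma 1.** For an LP mode and $n\ge0$,
$$
y_n<x_n,\qquad 1<\alpha_n/\beta_n\le1+\tfrac12(1-\alpha_n^2).
$$
For LP and scalar modes, $U_0\le1/\alpha_0$.

*Proof.* The Wronskian $J_n=u_nv_{n+1}-u_{n+1}v_n$ tends to zero and satisfies
$$
J_{-1}=-J_0,\qquad J_n-J_{n-1}=u_nv_nh_n,\qquad h_n=c_2-c_1-\tfrac12(x_n-y_n).
$$
Suppose that $n\ge0$ is the first index with $J_n\ge0$. Then $h_n\ge0$. Also $v/u$ does not decrease from $n$ to $n+1$, so $x_{n+1}-y_{n+1}\le\max(0,x_n-y_n)$. This gives $h_{n+1}\ge0$ and $J_{n+1}\ge J_n$. The argument repeats, and $h_j>0$ for large $j$, which contradicts $J_j\to0$. Thus $J_n<0$ for all $n\ge0$. It follows that $\beta_n<\alpha_n$ and $h_0<0$, and hence that $y_n<x_n$.

Next, $V_j-V_{j+1}\le\frac32(U_j-U_{j+1})$. By (6), the analog of $e_n$ for $v$ is at most $\frac32e_n$. Since
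$$
\alpha_n^{-1}-\alpha_n=e_0+\sum_{j=1}^n(1+\alpha_j\alpha_{j-1})e_j,
$$
we obtain $\beta_n^{-1}-\beta_n\le\frac32(\alpha_n^{-1}-\alpha_n)$. Multiplying by $\alpha_n$ gives the bound on $\alpha_n/\beta_n$.

Finally, $(1-\alpha_0^2)/\alpha_0=e_0\ge U_0-U_1\ge(1-\alpha_0^2)U_0$. ∎

### B. Odd perturbations

**Lemma 2.** For a mixed mode, $L$ is positive definite on odd sequences. The same holds for $L_s$.

*Proof.* Convolution preserves the class of nonnegative, even functions that are nonincreasing in $|k|$, both on the line and on the circle. This follows by decomposing such functions into indicators of centered intervals.

In Fourier variables, $L=\Omega-K$ with $\Omega=\operatorname{diag}(c_j-2\cos k)>0$. The operator $K$ is convolution with a matrix $\hat K$ whose entries are analytic and belong to the above class. On odd functions, restricted to $(0,\pi)$, its kernel is $[\hat K(k-l)-\hat K(k+l)]/2\pi$. This kernel is entrywise nonnegative.

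Let $F$ and $G$ equal $\hat u$ and $\hat v$ on $(-\pi,\pi)$, and zero elsewhere on $\mathbb R$. Let $*$ denote convolution on $\mathbb R$ divided by $2\pi$, and put
$$
W=(F*F*F+\kappa F*G*G,\;\;G*G*G+\kappa G*F*F).
$$
Equation (2) reads $\Omega(\hat u,\hat v)=\sum_jW(k+2\pi j)$.

Take the odd function $\zeta=(k\hat u,k\hat v)$ on $(-\pi,\pi)$. Multiplication by $k$ obeys the Leibniz rule for $*$, so $K\zeta=\sum_j(k+2\pi j)W(k+2\pi j)$. Since $W$ is even and supported in $[-3\pi,3\pi]$,
$$
(\Omega-K)\zeta=2\pi\,[W(2\pi-k)-W(2\pi+k)]\ge0,\qquad 0<k<\pi. \tag{7}
$$
Both components are strictly positive near $k=\pi$, because $W(\pi)>0=W(3\pi)$.

The operator $\Omega^{-1}K$ is compact, positivity preserving, and self-adjoint for the inner product defined by $\Omega$. If its largest eigenvalue $\lambda$ were at least $1$, it would have a nonnegative analytic eigenfunction $\xi$. Then (7) would give
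$$
0<\langle\xi,(\Omega-K)\zeta\rangle=(1-\lambda)\langle\Omega\xi,\zeta\rangle\le0 .
$$
Hence $\lambda<1$. ∎

Let $L^{(n)}$ be the restriction of $L$ to the sites $j>n$. By Lemma 2, it is positive definite for every $n\ge0$. Its off-diagonal entries are nonpositive. A Neumann series therefore gives a *maximum principle*: the inverse of $L^{(n)}$ has nonnegative entries, which decrease when the entries of the potential are decreased towards zero. The same applies to $L_s$.

### C. Even perturbations

**Lemma 3.** The operator $L_s$ is invertible with one negative eigenvalue. The operator $L$ is invertible, with two negative eigenvalues for EP modes and one for LP modes.

*Proof.* The essential spectra are positive. By Lemma 2, the operators are positive on sequences vanishing at $n=0$. Thus $L_s$ has at most one nonpositive eigenvalue, and $L$ has at most two. The scalar case follows from $\langle L_s\phi,\phi\rangle=-2\sum\phi^4$. For $\kappa=1/2$, the form (4) is negative definite on constant $\chi,\eta$, which settles the EP case.

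For $\kappa=3/2$ we proceed in three steps.

*Step 1: a Riccati recursion.* Decaying solutions of $Lf=0$ on $j>n$ satisfy $f_{n+1}=G_nf_n$, where $G_n$ is the positive definite $2\times2$ corner block of $(L^{(n)})^{-1}$. Put
$$
E_n=\operatorname{diag}(u_n,v_n),\qquad \Theta_n=\operatorname{diag}(\alpha_n,\beta_n),\qquad S_n=\tfrac12E_n^{-1}(G_n-\Theta_n)E_n^{-1}.
$$
Along such a solution, $S_n$ maps the variation of $(x_n,y_n)$ to the variation of $(\alpha_n,\beta_n)$. The corner block for $H=\operatorname{diag}(c_1-T-U,\,c_2-T-V)$ is $\Theta_n$. By the maximum principle, the symmetric matrix $S_n$ has nonnegative entries.

Varying (5), the relation $x_n=\alpha_{n-1}^2x_{n-1}$, and their analogs for $v$, we find
$$
S_{n-1}=\tilde S\,(I+ZS_{n-1}),\qquad \tilde S=\Theta_{n-1}^2(M+S_n)\Theta_{n-1}^2, \tag{8}
$$
$$
M=\begin{pmatrix}1&3/2\\3/2&1\end{pmatrix},\qquad Z=2\operatorname{diag}\Big(\frac{x_{n-1}}{\alpha_{n-1}},\frac{y_{n-1}}{\beta_{n-1}}\Big).
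$$
The matrix $I+ZS_{n-1}=\Theta_{n-1}^{-2}E_nG_{n-1}E_{n-1}^{-1}$ has positive determinant $\Delta$. By (8), its inverse is $I-Z\tilde S$. Hence
$$
S_{n-1}=\Delta\,\big[\tilde S-(\det\tilde S)\operatorname{diag}(Z_{22},Z_{11})\big]. \tag{9}
$$

On even sequences, the Schur complement of $L$ at the central site is $-2E_0(M+2S_0)E_0$. It therefore suffices to prove that $\det(M+2S_0)<0$.

*Step 2: a bound on $S_n$.* Let $d_j=(u_{j-1}-u_j,\,v_{j-1}-v_j)$, which is positive for $j\ge1$. The nonlinearity in (2) is a polynomial with nonnegative coefficients, so Taylor's formula gives $(Ld)_j\ge0$ for $j\ge1$. By the maximum principle, $G_nd_n\le d_{n+1}$ for $n\ge1$.

Write $\alpha=\alpha_{n-1}$ and $\tau=1-\alpha^2$. The first component of this inequality, together with (6) and Lemma 1, yields
$$
2x_n(\alpha^{-1}-1)(S_n)_{11}\le1-\alpha_n/\alpha=\alpha_ne_n\le\tfrac52\alpha x_n .
$$
Thus $(S_n)_{11}\le\frac52(1-\tau)/\tau$. For $\rho=\alpha_{n-1}/\beta_{n-1}\le1+\tau/2$, it follows that
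$$
(\rho^4-1)\big(1+(S_n)_{11}\big)\le\big(2+\tfrac{33}{16}\tau\big)\big(\tfrac52-\tfrac32\tau\big)=5+\tfrac{69}{32}\tau-\tfrac{99}{32}\tau^2<\tfrac{11}2. \tag{10}
$$

*Step 3: an invariant cone.* Let $\mathcal C$ be the set of symmetric matrices $S$ with nonnegative entries such that

1. the second row is entrywise at most $\frac32$ times the first;
2. $\det S\le0$;
3. $S_{11}\le\frac{13}2S_{22}$.

Every $S\in\mathcal C$ satisfies $S_{11}+S_{22}\le3S_{12}$. If $S_{11}\le S_{22}$, this follows from property 1. Otherwise it follows from properties 2 and 3, because $(1+t)^2\le9t$ on $[1,\frac{13}2]$. So, for $s\ge0$,
$$
\det(M+sS)=-\tfrac54+s(S_{11}+S_{22}-3S_{12})+s^2\det S<0. \tag{11}
$$

Suppose $S=S_n\in\mathcal C$. We check the three properties for $S_{n-1}$.

Property 1 holds for $M+S$. It survives left multiplication by $\Theta_{n-1}^2$, since $\beta_{n-1}<\alpha_{n-1}$, and right multiplication by nonnegative matrices. By (8), it holds for $S_{n-1}$.

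Property 2 follows from (8), since $\det\tilde S<0$ by (11).

For property 3, (10) gives
$$
\rho^4(1+S_{11})\le\tfrac{13}2+S_{11}\le\tfrac{13}2(1+S_{22}),
$$
that is, $\tilde S_{11}\le\frac{13}2\tilde S_{22}$. Also $Z_{22}\le\frac32Z_{11}$ by Lemma 1. Now (9) gives property 3.

To start the induction, replace $L$ by $H$ at the sites $j>N$. The half-line operators remain positive definite, since their forms at $f$ dominate the original forms at $|f|$. The entries of $S_n$ can only decrease, so (10) persists. The recursion holds for $n\le N$, and $S_N=0\in\mathcal C$. Thus the truncated $S_0$ lies in $\mathcal C$.

As $N\to\infty$ the truncated operators converge in norm, and $\mathcal C$ is closed. Hence $S_0\in\mathcal C$, and (11) with $s=2$ completes the proof. ∎

## IV. Continuation from the Anti-Continuum Limit

### A. Counting principal solutions

We need three facts. Each also holds for the scalar equation, with the same proof.

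*Openness.* By Lemma 3, a principal solution has a unique local continuation, which is even and analytic in the parameters. We check that it stays principal.

Zero remains the simple lowest eigenvalue of $c_1-T-U$, so $u$ stays positive. Strict monotonicity persists on any finite set of sites. Outside a fixed finite set we have $c_1-U>2$, so $u$ is convex there, and hence decreasing. By (5), the exponential decay is locally uniform. The continuation is therefore continuous in the norm $\sum(1+n^2)|u_n|$, which controls $\hat u$ and $\hat u'/\sin k$ uniformly.

At the starting point, $\hat u=\widehat{Uu}/(c_1-2\cos k)$. The numerator is nonincreasing. It is also strictly positive, being a convolution of nonnegative analytic functions. Thus $\hat u$ and $-\hat u'/\sin k$ have positive lower bounds, and these persist. The same applies to $v$.

*Compactness.* Consider principal solutions whose parameters converge to a point with $2<c_1<c_2$. They are bounded by (5). A subsequence converges pointwise to a solution that is monotone in $|n|$, with limit $(u_\infty,v_\infty)$ at infinity.

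If $u_\infty>0$, then $U_\infty=c_1-2$. Testing Lemma 2 with a long, distant plateau in the first component gives $c_1-2-U_\infty-2u_\infty^2\ge0$, a contradiction. So $u_\infty=0$, and likewise $v_\infty=0$.

By monotonicity, the tails are then uniformly small. By (5), the ratios $u/u_0$ and $v/v_0$ decay at a uniform exponential rate. The limit is nonzero because $U_0>c_1-2$. It is therefore principal, although one component may vanish.

*The anti-continuum limit.* Fix $q>1$ and let $\epsilon\to0$. Lemma 2 gives $c_1-U_1>2x_1$, and (2) at $n=1$ then gives $u_1^3<u_0$. Similarly $v_1^3<v_0$. Together with (5), this shows that a mixed mode $\sqrt\epsilon(u,v)$ must tend in $\ell^\infty$ to a single-site state of [4], with
$$
\epsilon(x_0,y_0)\to\tfrac25(q+5,\,q-5)\ \ \text{(LP)},\qquad \epsilon(x_0,y_0)\to\tfrac23(q-3,\,q+3)\ \ \text{(EP)}.
$$
For small $\epsilon$, there is thus no LP mode if $q<5$, and no EP mode if $q<3$.

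Above these values, the Jacobian at $\epsilon=0$ is invertible. As in [6], the implicit function theorem gives exactly one nearby solution, both in $\ell^\infty$ and in the weighted norm above. It is positive and decreasing by the argument used for openness. Each component has transform $C_0+\epsilon(C_1+C_2\cos k)+O(\epsilon^2)$ in $C^2$, with $C_0,C_2>0$. Hence this solution is principal.

### B. TE and TM branches

Openness and compactness make the number of scalar principal solutions finite and constant for $c>2$. The anti-continuum limit shows that this number is one. We denote the solution by $\phi_c$. The TE and TM modes are $(\phi_{c_1},0)$ and $(0,\phi_{c_2})$.

In this subsection $x=\phi_c^2$. Let $\Lambda_\kappa(c)>2$ be the largest eigenvalue of $T+\kappa x$, let $w$ be its positive normalized eigenvector, and put $g=w^2$. Set $\Gamma_\kappa=|\Lambda_\kappa-c|$.

As a function of $\kappa$, $\Lambda_\kappa$ is increasing and convex, with slope at most $x_0$. It equals $2$ at $\kappa=0$ and $c$ at $\kappa=1$. Also $x_0=c-2\alpha_0<c-2\alpha_\infty=\sqrt{c^2-4}$. For $\kappa=\frac12$ and $\kappa=\frac32$ we deduce
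$$
\tfrac12(c-2)\le\Gamma_\kappa(c)<\tfrac12\sqrt{c^2-4}. \tag{12}
$$

**Lemma 4.** For these two values of $\kappa$, $\Gamma_\kappa'(c)>0$.

*Proof.* Let primes denote $\partial_c$, and put $\chi=\phi'/\phi$. Then $x'=2x\chi$ and $L_s\phi'=-\phi$. We claim that $\chi_n$ decreases for $n\ge0$. Summing the equation gives
$$
2\phi_n\phi_{n+1}(\chi_n-\chi_{n+1})=\sum_{|j|\le n}x_j(x_j'-1).
$$
This proves the claim up to the first site with $x_n'\le1$. At any site with $x_n'\le 1$, the sequence $\phi'-\chi_n\phi$ vanishes at $n$, and
$$
L_s(\phi'-\chi_n\phi)_j=\phi_j(2\chi_nx_j-1)<0\qquad(j>n).
$$
The maximum principle gives $\chi_j<\chi_n$, and hence $x_j'<1$, for all $j>n$. The claim follows.

Consequently there is $N\ge0$ such that $\sigma_n=\kappa x_n'-1$ is positive exactly for $|n|<N$. Pairing $L_s\phi=-2\phi^3$ with $\phi'$ gives $\sum x\sigma=(\kappa-1)\sum x$.

The Wronskian of $\phi$ and $w$ has increments $\phi w[\Lambda_\kappa-c-(\kappa-1)x]$, which change sign once on $n\ge0$. So $w/\phi$ decreases in $|n|$ for $\kappa>1$, and increases for $\kappa<1$. With $\theta=g_N/x_N$, it follows that $(\kappa-1)(g-\theta x)\sigma\ge0$ at every site. Therefore
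$$
(\kappa-1)(\Lambda_\kappa'-1)=(\kappa-1)\sum g\sigma\ge\theta(\kappa-1)^2\sum x>0.\qquad∎
$$

By (12) and Lemma 4, the equations
$$
\Gamma_{3/2}\Big(\frac{q_{TE}-1}{\epsilon}\Big)=\frac2\epsilon,\qquad
\Gamma_{1/2}\Big(\frac{q_{TM}+1}{\epsilon}\Big)=\frac2\epsilon \tag{13}
$$
define unique analytic thresholds, and these satisfy (3). In particular, the thresholds grow linearly in $\epsilon$. The fit $\epsilon\approx\frac{4\sqrt2}5\sqrt{q-5}$ of [4] can thus only be local, since it violates (3) for $\epsilon>2.56$.

### C. LP and EP branches

Suppose that $v\to0$ along a convergent sequence of mixed modes. Then $u\to\phi_{c_1}$, and $v/\|v\|$ tends to a positive eigenvector of $T+\kappa\phi_{c_1}^2$. Hence $c_2=\Lambda_\kappa(c_1)$. Since $c_2-c_1=2/\epsilon>0$, this forces $\kappa=\frac32$ and $q=q_{TE}$. In the same way, $u\to0$ forces $\kappa=\frac12$ and $q=q_{TM}$.

The number of LP modes is therefore constant on each of the connected regions $1+2\epsilon<q<q_{TE}$ and $q>q_{TE}$. By the anti-continuum limit, it is zero on the first and one on the second.

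There is no LP mode on the threshold itself, since openness would continue it into the first region. Compactness then shows that the LP mode tends to the TE mode at the threshold, with $v/\|v\|\to w$.

The EP case is identical, with $q_{TM}$ in place of $q_{TE}$. Lemma 3 excludes folds and secondary bifurcations. This proves Theorem 1.

## V. Stability

About a TE, TM or LP mode, the Hessian of the action splits into two operators. It is $L$ (with $\kappa=\frac32$) on real perturbations and $L_-$ on imaginary ones, where
$$
\langle L_-f,f\rangle=\langle(c_1-T-U)f_1,f_1\rangle+\langle(c_2-T-V)f_2,f_2\rangle+\sum(vf_1-uf_2)^2. \tag{14}
$$
Growth rates $\lambda$ are determined by $-\lambda^2\in\operatorname{spec}(L_-L)$.

### A. TE and TM branches

Perturbations of the empty component decouple. For the TE mode they are governed by
$$
L^\perp=c_2-T-\tfrac32\phi_{c_1}^2,\qquad L_-^\perp=c_2-T-\tfrac12\phi_{c_1}^2 .
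$$
For the TM mode, $c_1$ and $c_2$ are interchanged.

For TE, $L_-^\perp$ is always positive, and $L^\perp$ has a negative eigenvalue exactly when $q>q_{TE}$. For TM with $q>q_{TM}$, $L_-^\perp$ is positive, and $L^\perp$ has a negative eigenvalue because $\Lambda_{3/2}(c_2)>c_1$. In both cases $(L_-^\perp)^{1/2}L^\perp(L_-^\perp)^{1/2}$ has a negative eigenvalue. This proves Theorem 2(a).

If $q<1-2\epsilon$, then $c_1<-2$, so both TM operators are negative definite. Their product then has positive spectrum. If also $c_2\ge4$, the estimate in the next subsection shows that $L_s$ is positive on $\phi^\perp$. Since $c_2-T-\phi^2\ge0$ has kernel spanned by $\phi$, the occupied component has no growing mode either. This proves Theorem 2(b). All of this region lies in $\epsilon>(q-1)/2$, so that inequality alone does not imply instability.

### B. LP branch: stable regime

We use the Vakhitov–Kolokolov criterion in the form proved by Grillakis, Shatah and Strauss [13]. Suppose that the Hessian has one simple negative eigenvalue, that its kernel is spanned by the phase mode, and that its remaining spectrum is positive and bounded away from zero. Then the wave is orbitally stable if $\partial_qP>0$ and orbitally unstable if $\partial_qP<0$.

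By Lemma 3 and (14), these hypotheses hold for all LP modes, and for TE modes with $q<q_{TE}$. This proves Theorem 2(c).

Let $\Pi$ be the orthogonal complement of $(u,v)$. Since $L\,\partial_q(u,v)=-(u,v)/\epsilon$, the vector $\partial_q(u,v)$ is $L$-orthogonal to $\Pi$, and the form of $L$ on it has the sign of $-\partial_qP$. As $L$ is invertible with one negative eigenvalue,
$$
L>0\text{ on }\Pi\ \Rightarrow\ \partial_qP>0,\qquad
\langle Lf,f\rangle<0\text{ for some }f\in\Pi\ \Rightarrow\ \partial_qP<0. \tag{15}
$$

Now let $c_1\ge4$ and $\alpha=\alpha_0$. Equation (5) and Lemma 1 give $4\le\alpha^{-1}+2\alpha$, so $\alpha^2<0.086$. By Lemma 2, we need only consider even $f\in\Pi$. Put $s_n=p_n+r_n$, so that $\sum s_n=0$. Then (4) gives
$$
\langle Lf,f\rangle=D+\tfrac12\sum(p_n-r_n)^2-\tfrac52\sum s_n^2\ \ge\ Q-\tfrac52\sum s_n^2,
$$
where $Q=D+\frac12(p_0-r_0)^2$.

With $X_n=x_n/x_0$ and $Y_n=y_n/y_0$, write $s_n=\frac12s_0(X_n+Y_n)+m_n$. Then
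$$
m_n=\tfrac12(p_0-r_0)(X_n-Y_n)+x_n(\chi_n-\chi_0)+y_n(\eta_n-\eta_0).
$$
Both $\sum_{n\ge1}X_n$ and $\sum_{n\ge1}Y_n$ are at most $\alpha^2/(1-\alpha^2)<0.095$. Let $\nu$ be their mean, and let $m=\sum_{n\ge1}|m_n|$. The constraint gives $|s_0|\le2m/(1+2\nu)$. Since $\nu\le1$,
$$
\sum s_n^2\le s_0^2+2(\nu|s_0|+m)^2\le\frac{4+2(1+4\nu)^2}{(1+2\nu)^2}\,m^2\le6m^2 .
$$

To bound $m$, we write $\chi_n-\chi_0$ and $\eta_n-\eta_0$ as sums of differences and apply the Cauchy–Schwarz inequality. The constant that appears is
$$
\sum_{n\ge0}\left[\frac{(\sum_{j>n}x_j)^2}{u_nu_{n+1}}+\frac{(\sum_{j>n}y_j)^2}{v_nv_{n+1}}\right]\le\frac{(x_0+y_0)\alpha^3}{(1-\alpha^2)^3}\le\frac{\alpha^2}{(1-\alpha^2)^3}<0.114 .
$$
The bonds with $n\ge0$ carry half of $D$. Thus $m\le0.048|p_0-r_0|+\sqrt{0.057D}$, and so $m^2\le0.062\,Q$.

It follows that $\langle Lf,f\rangle\ge0.07\,Q$, which is positive for nonzero $f\in\Pi$. The scalar case is the same, with $y=r=0$ and $Y=X$.

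By (15), $\partial_qP>0$ for $q\ge1+4\epsilon$. By (3), $q_{TE}>1+4\epsilon$ whenever $\epsilon\le2/\sqrt3$. This proves Theorem 2(d). It covers the value $\epsilon\simeq0.921$ of the experiment [2].

### C. LP branch: unstable regime

For $\phi_c$, the ratio $\alpha_0$ is continuous in $c$. It tends to $1$ as $c\downarrow2$, because $\alpha_0>\alpha_\infty$. It tends to $0$ as $c\to\infty$, by Lemma 1. We choose $c$ with $\alpha_0=3/5$ and set $\epsilon_*=2/\Gamma_{3/2}(c)$. All decimal inequalities below are rounded outwards and can be checked by hand.

*The TE profile.* Put $t=\alpha_1\in(0,\frac35)$. Equation (5) gives
$$
c=x_0+1.2,\qquad 0.64\,x_0=t+\tfrac7{15},\qquad \alpha_2=1.2+x_0(1-0.36t^2)-t^{-1}.
$$
As a function of $t$, the last expression has derivative greater than $1$. It is below $0.447$ at $t=0.475$ and above $0.483$ at $t=0.482$.

If $t\le0.475$, then $c<2.672$, so $\alpha_\infty>0.45>\alpha_2$. If $t\ge0.482$, then $\alpha_2>\alpha_1$. Both cases contradict (6). Thus $0.475<t<0.482$, and
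$$
1.471<x_0<1.483,\qquad x_1=0.36x_0,\qquad 0.119<x_2<0.125,\qquad \alpha_\infty>0.447.
$$
In particular, $\sum_{n\ge2}x_n>x_2/(1-\alpha_\infty^2)>0.148$.

*The bifurcating component.* Let $\Lambda=\Lambda_{3/2}(c)$ and $\beta_n=w_{n+1}/w_n$. The proof of Lemma 4 shows that $\beta_n<\alpha_n$. The eigenvalue equation gives
$$
\Lambda=1.5x_0+2\beta_0,\qquad \beta_n^{-1}=\Lambda-1.5x_{n+1}-\beta_{n+1},\qquad \beta_0^{-1}-2\beta_0=0.96x_0-\beta_1 .
$$
We apply these relations three times.

1. Since $\beta_1>0$, we get $\beta_0>0.43$ and $\Lambda>3.066$.
2. Since $\beta_{n+1}<0.482$, we get $\beta_n<0.418$ for all $n\ge1$. Hence $\beta_0<0.502$ and $\Lambda<3.229$.
3. Since $\beta_2>1/\Lambda>0.309$, we get $\beta_1>0.364$. Hence $\beta_0>0.49$.

Therefore $\Gamma_{3/2}=\frac12x_0+2\beta_0-1.2$ lies in $(0.515,0.546)$, which gives $3.6<\epsilon_*<3.9$. Moreover,
$$
g_0>\Big[1+\frac{2(0.502)^2}{1-0.418^2}\Big]^{-1}>0.62,\qquad \sum g^2>g_0^2(1+2\beta_0^4)>0.428 .
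$$

*A negative direction at fixed power.* Take $\chi_0=-1$, $\chi_{\pm1}=3$, and $\chi_n=6$ for $|n|\ge2$. For an LP mode, put
$$
f=\big(u\chi,\;-s\,v/\|v\|^2\big),\qquad s=\sum x\chi .
$$
Then $f\in\Pi$. As $(q,\epsilon)\to(q_{TE}(\epsilon_*),\epsilon_*)$, section IV C and (4) give
$$
\langle Lf,f\rangle\to D-2\sum p^2+6s\sum pg-2s^2\sum g^2, \tag{16}
$$
where the right-hand side is evaluated on $\phi_c$. The bounds above yield
$$
\begin{aligned}
D&=19.2x_0+18tx_1<33.2,\\
\sum p^2&>x_0^2+18x_1^2+72x_2^2>8.2,\\
s&=1.16x_0+12\sum_{n\ge2}x_n>3.48,\\
\sum pg&\le g_0\Big[-x_0(1-2.16\beta_0^2)+12x_2\beta_0^2\,\frac{0.418^2}{1-0.418^2}\Big]<-0.365 .
\end{aligned}
$$
The limit in (16) is thus less than $33.2-16.4-7.6-10.3=-1.1$. By (15), all nearby LP modes have $\partial_qP<0$. By Theorem 2(c), they are unstable.

*Bistability.* Fix $\epsilon$ near $\epsilon_*$, and let $P_c$ be the power at $q_{TE}$. Along the LP branch, the power first falls to some value $P_m<P_c$. It later tends to infinity, because $U_0>c_1-2$.

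Along the TE branch, the power tends to zero as $c_1\downarrow2$. Indeed, $u_ju_{j+1}\ge\frac12\alpha_\infty(x_j+x_{j+1})$, so (6) gives $e_n\ge\frac12\alpha_\infty x_n$, while $\sum_{n\ge0}e_n=\alpha_\infty^{-1}-\alpha_0\to0$.

By analyticity, the two power curves have at most countably many critical values. For any other power in $(P_m,P_c)$, take the first TE mode and the last LP mode that attain it. Both have $\partial_qP>0$, so both are stable. This proves Theorem 3.

## VI. Conclusions

We have proved the existence diagram of the four principal branches of [4] for all $q$ and all $\epsilon>0$. For the LP branch, the numerical evidence of linear stability has been replaced by a proof of nonlinear stability, valid for all its propagation constants at the experimental coupling.

Two conclusions of [4] need to be amended. The TM mode can be spectrally stable when $\epsilon>(q-1)/2$. The LP mode is not always stable: its pitchfork is supercritical in $q$ at every coupling, but it is subcritical in the power for an interval of couplings. The resulting polarization bistability occurs at about four times the coupling used in [2].

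Our uniqueness statements concern principal solutions, and not multi-site or inter-site states. We have not determined the full extent of the LP instability region, or the oscillatory instability boundaries of the TM and EP modes. For TE modes with $q<\min(q_{TE},1+4\epsilon)$, Theorem 2 reduces stability to the slope condition of the scalar DNLS equation, which we have not pursued. Two-dimensional arrays are a natural next problem, since the half-line reduction of section III is not available there.
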